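\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\xx{{\bf x}}\def\yy{{\bf y}}\def\kk{{\bf k}}\def\pp{{\bf p}}\def\bs{{\bf s}}
\def\VV{\mathcal V}\def\WW{\mathcal W}\def\EE{\mathcal E}\def\DD{\mathcal D}
\def\LL{\mathcal L}\def\PP{\mathcal P}\def\cS{\mathcal S}\def\CC{\mathcal C}
\def\II{\mathcal I}\def\BB{\mathcal B}
\def\vv{\mathsf v}\def\sa{\mathfrak a}\def\e{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\diam}{diam}

\title{Luttinger Liquid Behavior near the Quantum Phase Transition\\
of a Strongly Interacting Fermionic Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider a non solvable chain of spinless fermions with a short range interaction, close to its metal--insulator transition. We prove Luttinger liquid behavior without assuming that the interaction is weak. The result holds in the whole interior of the set of couplings for which the empty band is stable, and in particular for every repulsive interaction. The critical exponent is determined, to leading order, by the two-body scattering length. The proof combines a non perturbative polymer expansion of the transfer matrix with a multiscale analysis in two regimes.
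\end{abstract}

\section{Introduction}

\subsection{The fermionic chain}

One dimensional metals are expected to be Luttinger liquids \cite{Ha} also when the interaction is strong, but their constructive theory is based on expansions in the coupling. We show here that, near the transition to the insulating phase, low density can take the place of weak coupling.

Let $a^\pm_x$ be fermionic operators on a ring of $L$ sites, $n_x=a^+_xa^-_x$ and $N=\sum_xn_x$. The Hamiltonian is $H=H_0-\lambda V-rN$, where
\begin{equation}\label{H}
H_0=\frac12\sum_x(a^+_{x+1}-a^+_x)(a^-_{x+1}-a^-_x),\qquad
V=2\sum_x\sum_{y=1}^{L-1}v(y)\,n_xn_{x+y},
\end{equation}
and $v$ is real, even and exponentially decaying. This is the model of Bonetto and Mastropietro \cite{BoM1} with $h=-1+r$. We take $v(0)=0$, since $v(0)$ only shifts $r$. By the Jordan--Wigner transformation the model is a spin $1/2$ chain in a magnetic field. For $v(x)=\frac12\delta_{|x|,1}$ it is the $XXZ$ chain.

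Let $\langle\cdot\rangle$ be the Gibbs state at inverse temperature $\beta$ and $\bar n=\langle N\rangle/L$ its density. For $\kk=(k_0,k)$, with $k_0\in\frac{2\pi}\beta(\mathbb Z+\frac12)$ and $k\in\frac{2\pi}L\mathbb Z$, $|k|\le\pi$, the 2-point Schwinger function is
\[
\hat S_{L,\beta}(\kk)=\int_0^\beta dx_0\sum_xe^{i(k_0x_0+kx)}\langle e^{x_0H}a^-_xe^{-x_0H}a^+_0\rangle .
\]
We write $\hat S(\kk)$ for its limit when $\beta\to\infty$, $L\ge\beta$, and the discrete momentum tends to $\kk$.

\subsection{The transition in the non interacting case}

For $\lambda=0$ the Schwinger function is
\[
\hat S_0(\kk)=\frac1{-ik_0+e(k)},\qquad e(k)=1-\cos k-r .
\]
If $r<0$ the ground state is empty and $\hat S_0$ is bounded. For small $r>0$ there are two poles, at $\pm p_0$ with $p_0=\arccos(1-r)\simeq\sqrt{2r}$. They merge at the critical point $r=0$, where the velocity $\sin p_0$ vanishes.

\subsection{The transition in the interacting case}

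The Renormalization Group construction of the metallic phase \cite{BGPS,BM1,BM2} requires $\lambda$ small compared with the Fermi velocity. In \cite{BoM1} this condition was relaxed to $|\lambda|\le\e$, with $\e$ independent of $r$, and in \cite{BoM2} the Drude weight was obtained in the same range. For strong interactions the physics literature predicts a Luttinger parameter $K=1-2\sa\bar n+O(\bar n^2)$, where $\sa$ is the scattering length \cite{AHNS,A}. The corresponding expansion of the ground state energy was proved in \cite{ARS} for repulsive gases in the continuum. We know of no earlier proof of anomalous behavior for \eqref{H} with general $v$ at strong coupling.

Some condition on $\lambda$ is needed, because a strong attraction binds the particles and moves the transition. Let
\[
\II=\{\lambda\in\mathbb R:\ H_0-\lambda V\ge0\text{ on all states with finitely many particles on }\mathbb Z\}.
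\]
This is a closed interval. From $n_xn_{x+y}\le\frac12(a^+_x-a^+_{x+y})(a^-_x-a^-_{x+y})$ and the Schwarz inequality we get $\sum_xn_xn_{x+y}\le y^2H_0$. Hence
\begin{equation}\label{crit}
\sum_{y\in\mathbb Z}y^2\max\{\lambda v(y),0\}<1\quad\Longrightarrow\quad\lambda\text{ is in the interior of }\II .
\end{equation}
This covers all small couplings and all repulsive interactions ($\lambda v\le0$). The \emph{scattering length} $\sa=\sa(\lambda)$ is defined by
\begin{equation}\label{scatt}
2\varphi(x)-\varphi(x+1)-\varphi(x-1)=2\lambda v(x)\varphi(x)\quad(x\ge1),\qquad\varphi(0)=0,
\end{equation}
with $\varphi(x)=x-\sa+o(1)$ as $x\to\infty$. Lemma \ref{Lscatt} shows that it is finite in the interior of $\II$.

\begin{theorem}\label{main}
Let $I$ be a compact subset of the interior of $\II$. There are $r_0>0$ and $C$ such that, for $\lambda\in I$, $r<r_0$ and $k_0\ne0$, the limit $\hat S(\kk)$ exists and has the following form.
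\begin{enumerate}
\item For $0<r<r_0$ (metallic phase),
\begin{equation}\label{LL}
\hat S(\kk)=\frac{\min\{1,|\DD(\kk)|/r\}^{2\eta}}{\DD(\kk)}\,\bigl(1+R_S(\kk)\bigr),\qquad
\DD(\kk)=-ik_0+\alpha(\cos p_F-\cos k),
\end{equation}
where $\alpha,p_F,\eta$ are real functions of $\lambda$ and $r$, and
\begin{equation}\label{eta}
|R_S(\kk)|+|\alpha-1|+\Bigl|\frac{p_F}{\sqrt{2r}}-1\Bigr|\le C\sqrt r,\qquad
\Bigl|\eta-\frac{2\sa(\lambda)^2}{\pi^2}\,r\Bigr|\le Cr^{3/2}|\log r| .
\end{equation}
\item For $r\le0$ (critical point and insulating phase), $\bar n\to0$ and $\hat S=\hat S_0$.
\end{enumerate}
If instead $\lambda\notin\II$, there is $c>0$ such that $\liminf\bar n\ge c$ for all $|r|\le c$, so that the band is not empty on either side of $r=0$.
\end{theorem}

Thus the hypothesis $|\lambda|\le\e$ of \cite{BoM1} is replaced by the optimal one, up to the endpoints of $\II$. These cannot be included in general. For the $XXZ$ chain $\II=(-\infty,1]$, by \eqref{crit} and because a long filled interval has negative energy when $\lambda>1$. By particle--hole symmetry its band is full for $r>2(1-\lambda)$. So there is no metallic phase at $\lambda=1$, and $r_0$ must depend on $I$. We do not describe the phases occurring for $\lambda\notin\II$.

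The value of $\eta$ agrees with the prediction of \cite{AHNS}, through $4\eta=K+K^{-1}-2$ and $\bar n\simeq p_F/\pi$. It is positive for small $r$ whenever $\sa\ne0$, as happens for every non zero repulsive interaction. For the $XXZ$ chain $\sa=-\lambda/(1-\lambda)$. The theorem also gives new information at weak coupling. The relative errors, bounded by $C|\lambda|$ in the main theorem of \cite{BoM1}, vanish at the transition. Moreover the coefficient $b$ in the formula $\eta\simeq b\lambda^2r$ of that theorem is computed, and is seen to depend on $\lambda$.

The non perturbative part of the proof is in Section 2. We show there that $e^{-\tau(H_0-\lambda V)}$, for large $\tau$, is the free transfer matrix times a dilute polymer gas. For imaginary $\lambda$ this holds because two random walks seldom come close without meeting. For real $\lambda$ stability gives only a crude bound, but subharmonicity in $\lambda$ transfers the smallness from the imaginary axis. In Sections 3 and 4 we integrate the quadratic and the linear regime. This splitting, the gain from the Pauli principle and the use of retarded propagators are ideas of \cite{BoM1}. We carry them out in a Banach space form close to \cite{GK,GMR}. Section 5 treats the Schwinger function. Besides standard tools, we use without proof only the theorem of \cite{BM2} recalled as Theorem \ref{BM}.

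\section{Polymer expansion of the transfer matrix}

\subsection{The polymer activities}

Let $\ell$ be a large integer and $\tau\in[\ell^2,2\ell^2]$. All estimates are uniform in $\tau$ and in $\lambda\in I$. In this section the constants do not depend on $\ell$.

We identify $T=e^{-\tau(H_0-\lambda V)}$ with its Grassmann symbol
\[
\sum_n\ \sum_{x_1<\dots<x_n}\ \sum_{y_1<\dots<y_n}\langle\underline x|T|\underline y\rangle\,
\psi^+_{x_1}\cdots\psi^+_{x_n}\psi^-_{y_n}\cdots\psi^-_{y_1}.
\]
For $\lambda=0$ the symbol is $T_0=\exp(\psi^+,p_\tau\psi^-)$, where $p_\tau$ is the heat kernel of the walk jumping to each neighbor at rate $1/2$. We set $F=T/T_0$, the quotient being taken in the Grassmann algebra. It has constant term $1$ and no quadratic term.

For $G=\sum_PG_P\psi^P$, where $P$ runs over the sets of generators, let
\[
\|G\|_{1,A}=\sum_P(A/\ell)^{|P|/2}|G_P|,\qquad\|G\|_{2,A}^2=\sum_PA^{|P|}|G_P|^2 .
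\]
The first norm is submultiplicative. If $G$ depends on $m$ generators, the Schwarz inequality gives
\begin{equation}\label{norms}
\|GG'\|_{2,A}\le\|G\|_{2,2A}\|G'\|_{2,2A},\qquad\|G\|_{1,A}\le e^{m/(2\ell)}\|G\|_{2,A}.
\end{equation}

Divide the ring into blocks of $\ell$ sites, except for one block with length in $[\ell,2\ell)$. The bonds between blocks are called \emph{cuts}. As in \cite{GJS}, we decouple by Dirichlet conditions. To \emph{open} a cut means to delete the hopping across it, keeping the diagonal part of $H_0$, and to delete the terms $n_xn_{x+y}$ whose arc from $x$ to $x+y$ contains it.

A \emph{polymer} $X$ is an arc of $|X|$ blocks with open ends, or the whole uncut ring. If $\CC$ is a set of cuts inside $X$, let $T^\CC_X$ and $F^\CC_X$ be the above quantities for the system in $X$ with the cuts of $\CC$ open. They factorize over the resulting arcs, so inclusion--exclusion gives
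\begin{equation}\label{poly}
F=\sum_{\{X_i\}\text{ disjoint}}\ \prod_iK(X_i),\qquad K(X)=\sum_\CC(-1)^{|\CC|}(F^\CC_X-1).
\end{equation}

\subsection{Imaginary couplings}

\begin{lemma}\label{Limag}
Given $A\ge1$ and $\e>0$, for $\ell$ large enough $\|K(X)\|_{2,A}\le\e^{|X|}$ for all $X$ and all $\lambda\in[-i,i]$.
\end{lemma}

\begin{proof}
\emph{Representation by walks.} Let $W$ be the law of the walk $w$ on $[0,\tau]$, summed over the starting points in $X$. Put
\[
\mu(dw)=W(dw)\,\psi^+_{w(\tau)}\psi^-_{w(0)},\qquad\bar\mu=(A/\ell)W .
\]
Two walks \emph{meet} if they are on the same site at the same time. Exchanging them after the first meeting changes the sign of the Grassmann monomial and preserves the occupation numbers \cite{KM}. Hence $T^\CC_X=\sum_n\frac1{n!}\int^*\mu^n\,e^{\lambda\int_0^\tau V}$, where $*$ restricts to walks that do not meet. Walks and interactions crossing an open cut are omitted.

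Let $R=\sqrt\ell$ and let $V_<$ be the part of $V$ with $y\le R$. Expand the exponential of the remaining part in \emph{vertices} $z=(x,y,t)$, $y>R$, with measure $\upsilon(dz)=2\lambda v(y)dt$. Given $m$ vertices $\underline z$, a family $\Gamma$ of non meeting walks has weight
\[
f_{\underline z}(\Gamma)=e^{\lambda\int_0^\tau V_<}\prod_{i=1}^mn_{x_i}(t_i)\,n_{x_i+y_i}(t_i),\qquad|f_{\underline z}|\le1 .
\]
Write $f_{\underline z}(\Gamma)=\sum_{\Gamma'\subset\Gamma}\Phi_{\underline z}(\Gamma')$, so that $|\Phi_{\underline z}(\Gamma)|\le2^{|\Gamma|}$ by M\"obius inversion. We say that $w\sim w'$ if the two walks do not meet but are at distance at most $R$ at some time. Then $\Phi_{\underline z}(\Gamma)=0$ unless
\begin{itemize}
\item[(a)] each $w\in\Gamma$ satisfies $w\sim w'$ for some $w'\in\Gamma$, or visits one of the $2m$ space-time points of $\underline z$.
\end{itemize}
By the same exchange argument, the walks not belonging to the argument $\Gamma$ of $\Phi_{\underline z}$ sum to $\exp\mu(w\text{ does not meet }\Gamma)$. Dividing by the free symbol we get
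\begin{equation}\label{walks}
F^\CC_X=\sum_{m,n\ge0}\frac1{m!\,n!}\int\upsilon^m(d\underline z)\int^*\mu^n(d\Gamma)\,\Phi_{\underline z}(\Gamma)\,e^{-\mu(w\text{ meets }\Gamma)} .
\end{equation}
Expand the last exponential in \emph{auxiliary} walks. A configuration survives the sum over $\CC$ in \eqref{poly} only if $m+n\ge1$ and
\begin{itemize}
\item[(b)] each cut inside $X$ lies within distance $R$ of the range of a walk, or in the arc of a vertex.
\end{itemize}
Indeed, if a cut violates (b), the weight does not depend on whether it is open.

\emph{The bound on $\|K\|_{1,A}$.} Put $d(w)=3+\diam(w)/\ell$, the walk being lifted to $\mathbb Z$, and $d(z)=1+y/\ell$. By Doob's inequality all exponential moments of $d(w)$ are bounded uniformly in $\ell$. Fix $\sigma>0$; the next constants depend on $\sigma$ and $A$. The indicator of (b) is at most $e^{-\sigma(|X|-1)}\prod e^{\sigma d}$, the product being over all walks and vertices. Counting starting points, for every $B$ we have
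\begin{equation}\label{close}
\int\bar\mu(dw')\,e^{Bd(w')}\,\mathbf 1(\text{the ranges of }w,w'\text{ are within distance }R)\le C_B\,d(w).
\end{equation}
So the auxiliary walks sum to at most $\prod_{w\in\Gamma}e^{Cd(w)}$. Including the bound on $\Phi_{\underline z}$, each $w\in\Gamma$ is left with a weight $e^{Bd(w)}$, for some $B=B(\sigma,A)$.

A graph without isolated points has a spanning forest of stars, each with at least one edge. By (a), $\Gamma$ therefore splits into stars for the relation $\sim$ and single walks pinned at points of $\underline z$. The sum over $\Gamma$ is thus at most $\exp(s+Cm)$, where
\[
s=\int\bar\mu(dw)\,e^{Bd(w)}\bigl(e^{M(w)}-1\bigr),\qquad M(w)=\int_{w'\sim w}\bar\mu(dw')\,e^{Bd(w')}\le Cd(w).
\]
Fix $w$ and the increments of $w'$. If $w\sim w'$, the minimum over time of the gap between the two walks, on one of the two sides, lies in $[1,R]$. This leaves at most $2R$ starting points for $w'$. Hence $\bar\mu^2(w\sim w')\le C|X|R/\ell$. Using $e^M-1\le Me^M$, the Schwarz inequality and \eqref{close}, we find $s\le C|X|(R/\ell)^{1/2}$.

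The total weight of a vertex is at most $C\ell^3|X|\sum_{y>R}|v(y)|e^{\sigma y/\ell}$. Therefore
\[
\|K(X)\|_{1,A}\le2^{|X|}e^{-\sigma(|X|-1)}\bigl(e^{\delta_\ell|X|}-1\bigr),
\]
with $\delta_\ell\to0$ as $\ell\to\infty$ at fixed $\sigma,A$. Taking first $\sigma$ and then $\ell$ large, we obtain $\|K(X)\|_{1,A}\le\e^{|X|}$.

\emph{The bound on $\|K\|_{2,A}$.} The $n$-particle matrix elements of $T^\CC_X$ are bounded by the transition probabilities of non meeting walks. These are, up to sign, $n\times n$ minors of the one-particle heat kernel; on the uncut ring one takes periodic or antiperiodic conditions according to the parity of $n$. The heat kernel is positive definite with diagonal at most $C/\ell$, so its minors are at most $(C/\ell)^n$. The same bound holds for the coefficients of $1/T_0$. A monomial of degree $2n$ can be split in at most $4^n$ ways, hence $|K(X)_P|\le2^{|X|}(C/\ell)^{|P|/2}$. It follows that $\|K(X)\|^2_{2,A}\le2^{|X|}\|K(X)\|_{1,CA^2}$, and we apply the previous step.
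\end{proof}

\subsection{Real couplings}

\begin{lemma}\label{Lreal}
Given $A\ge1$ and $\e>0$, for $\ell$ large enough and $L\ge L_0(\ell)$ one has $\|K(X)\|_{2,A}\le\e^{|X|}$ for all $X$ and all $\lambda\in I$.
\end{lemma}

\begin{proof}
Choose a compact interval $I'$ in the interior of $\II$ whose interior contains $I\cup\{0\}$. For some $\delta>0$ we have $(1-\delta)^{-1}I'\subset\II$, that is
\begin{equation}\label{stab}
H_0-\lambda V\ge\delta H_0,\qquad\lambda\in I'.
\end{equation}
The inequality passes to every arc with open ends, by restriction. On the uncut ring it holds up to an additive constant, since opening one cut is a bounded perturbation.

Let ${\rm Re}\,\lambda\in I'$. In each particle sector use $\Tr e^{M^*}e^M\le\Tr e^{M+M^*}$, see \cite[Theorem IX.3.1]{Bh}. For an arc this gives
\[
\|T^\CC_X\|^2_{2,A}=\Tr A^{2N}(T^\CC_X)^*T^\CC_X\le\det\bigl(1+A^2p^\CC_{2\delta\tau}\bigr)\le e^{CA^2|X|},
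\]
where $p^\CC$ is the heat kernel in $X$ killed at the open cuts. For the uncut ring there is an extra factor $e^{C\tau}$, which is at most $2^{|X|}$ if $L\ge L_0(\ell)$. Also $\|1/T_0\|_{2,A}=\|T_0\|_{2,A}$. By \eqref{norms}, the subharmonic function
\[
\lambda\mapsto|X|^{-1}\log\|K(X)\|_{2,A}
\]
is thus at most $C$ on the rectangle ${\rm Re}\,\lambda\in I'$, $|{\rm Im}\,\lambda|\le1$, uniformly in $X$ and $\ell$. By Lemma \ref{Limag} it is at most $-M_\ell$ on $[-i,i]$, with $M_\ell\to\infty$. This segment divides the rectangle in two parts, and its harmonic measure seen from the points of $I$ is at least some $\theta>0$. On $I$ the function is therefore at most $C-\theta M_\ell$.
\end{proof}

\section{Renormalization Group integration: the quadratic regime}

\subsection{Grassmann representation}

Let $r>0$ be small and $\beta\in\tau\mathbb N$. Inserting coherent states in $\Tr(Te^{r\tau N})^{\beta/\tau}$ gives the Grassmann measure
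\begin{equation}\label{meas}
P_G(d\psi)\prod_tF(\psi^+_{t+1},e^{r\tau}\psi^-_t),\qquad\hat G(\kk)=\frac1{1-e^{-\tau(e(k)-ik_0)}} .
\end{equation}
Here $t$ is an integer time, the fields are antiperiodic in $t$, and $P_G$ is the Gaussian integration with propagator $G$. For $0\le t<\beta/\tau$, the normalized expectation of $\psi^-_{t,x}\psi^+_{0,0}$ equals $\langle e^{t\tau H}a^-_xe^{-t\tau H}a^+_0\rangle$. We call $\hat S^\tau$ its Fourier transform multiplied by $\tau$.

In the \emph{units of scale $j$}, the integer time is divided by $4^j$, the position is divided by $2^j\ell$, and the field is multiplied by $(2^j\ell)^{1/2}$. Space-time is then a lattice $\Lambda$ of mesh at most $1$. We construct the effective potentials in the plane, and return to the torus in Section 5.

\subsection{Norms and the single scale integration}

A \emph{leg} $\Psi_\xi$ with position $\xx$ is, in this section, one of the expressions
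\[
\psi^\pm_\xx,\qquad\frac{\psi^\pm_\xx-\psi^\pm_\yy}{d(\xx,\yy)},\qquad\xx,\yy\in\Lambda,\quad0<d(\xx,\yy):=\max\{|x_0-y_0|^{1/2},|x-y|\}\le1 .
\]
In Section 4 it will be a derivative of order at most $2$ of a field $\psi^\pm_{\omega,\xx}$, with $\omega=\pm$ and $\xx\in\mathbb R^2$. A \emph{potential} is a series
\[
\VV=\sum_{m\ge2}\int W_m(d\xi_1\cdots d\xi_m)\,\Psi_{\xi_1}\cdots\Psi_{\xi_m}
\]
with as many $\psi^+$ as $\psi^-$ in each term. The $W_m$ are complex measures, invariant under the translations of $\Lambda$; in Section 4, this holds up to the phases produced by \eqref{quasi}. Two series are identified if they define the same antisymmetric forms on test functions.

Let $\|W_m\|$ be the integral per unit area of $(1+\diam)^q$ with respect to $|W_m|$, where $\diam$ is the diameter of the set of positions in the sup norm. We set
\[
\|\VV\|_\rho=\inf\sum_m\rho^m\|W_m\|,
\]
the infimum being over all representations. Unless otherwise stated $q=3$ in the plane and $q=0$ on a torus; we shall also use $q=4$. We denote by $\VV^>$ the part of $\VV$ with at least six legs, and by $\Pi$ the periodization of a potential or of a propagator.

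For a propagator $g$, with momenta in $\mathbb R^2$ or in the Brillouin zone, put
\[
|g|_*=\max_{|n|\le8}\sup_\kk(1+|\kk|)^8|\partial^n\hat g(\kk)|,\qquad
\kappa(g)^2=\sup_\xi\int\frac{d\kk}{(2\pi)^2}|\hat g(\kk)|\,|\Psi_\xi(e^{i\kk\,\cdot})|^2 .
\]
On a torus the integral is replaced by the Riemann sum. Finally, modulo constants,
\[
\mathbb E_g\VV(\psi)=\int P_g(d\psi')\,\VV(\psi+\psi'),\qquad
\EE_g\VV(\psi)=\log\int P_g(d\psi')\,e^{\VV(\psi+\psi')} .
\]

\begin{lemma}\label{Lint}
One has $\|\mathbb E_g\VV\|_\rho\le\|\VV\|_{\rho+\kappa(g)}$. Let $\kappa\ge1$ and $\rho\ge20(\kappa+1)$, and consider propagators with $\kappa(g)\le\kappa$ and $|g|_*\le B$. Then $\EE_g$ is analytic on a ball $\|\VV\|_\rho\le c_B$, where
\begin{equation}\label{int}
\|\EE_g\VV-\mathbb E_g\VV\|_{0.9\rho}\le C_B\|\VV\|_\rho^2,\qquad
\|\EE_g\VV-\EE_{g'}\VV\|_{0.9\rho}\le C_B|g-g'|_*\|\VV\|_\rho .
\end{equation}
On a torus with periods at least $b\ge1$, if $\kappa(\Pi g)\le\kappa$, the first bound holds for $\Pi g$ and
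\begin{equation}\label{fs}
\|\EE_{\Pi g}\Pi\VV-\Pi\EE_g\VV\|_{0.9\rho}\le C_B\,b^{-3}\|\VV\|_\rho .
\end{equation}
\end{lemma}

\begin{proof}
By the Gram--Hadamard inequality, a determinant contracting $j$ legs is at most $\kappa(g)^j$. This gives the first claim. The Brydges--Battle--Federbush formula \cite{GK,Le,GMR} writes the truncated expectation of $n\ge2$ monomials as a sum over trees of $n-1$ propagators connecting them. Each tree is multiplied by an average of determinants of the other contracted legs, with the same Gram bound.

The propagator between two legs is at most $CB(1+|\xx-\xx'|)^{-8}$. The weight $(1+\diam)^q$ is submultiplicative along a tree, and a unit square carries at most four times the mass per unit area. So each tree line costs a factor $CB$. If the $i$-th monomial has $m_i$ legs, of which $d_i$ are in the tree, there are at most $(n-2)!\prod_i2^{d_i}\binom{m_i}{d_i}$ trees. Every leg is external, in the determinant or in the tree. Hence the term of order $n$ of $\EE_g\VV$ has norm at most
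\[
(CB)^{n-1}\|\VV\|^n_{0.9\rho+\kappa+2}.
\]
This proves analyticity and the first bound in \eqref{int}, with room to replace $\kappa$ by $2\kappa$. The second is the Cauchy estimate in $g$.

For \eqref{fs}, lift the trees to the plane. The two expansions then differ only in the determinants, which contain $\Pi g$ and $g$ respectively. Configurations of total diameter larger than $b/2$ gain $Cb^{-3}$ from the weight. In the others, the entries differ by at most $C_Bb^{-3}$. Interpolating linearly and expanding the derivative in minors, two $j\times j$ determinants differ by at most $C_Bb^{-3}j^2\kappa^{2j-2}\le C_Bb^{-3}(2\kappa)^{2j}$.
\end{proof}

\subsection{The effective potentials}

Fix a smooth even function $\chi$ with values in $[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Define $J$ by $16\le4^J\ell^2r<64$. For $0\le j\le J$ consider the retarded propagator
\[
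g^{[j]}(t,x)=\mathbf 1(t\ge0)\,\chi(4^{1-j}t)\,e^{r\tau t}p_{\tau t}(x).
\]
Let $\VV^{(j)}$ be the potential obtained from the product in \eqref{meas} by integrating a field with propagator $g^{[j]}$, written in the units of scale $j$. Note that $g^{[0]}=\delta_{t,0}\delta_{x,0}$. Its Gram constant grows with $\ell$, so it needs a separate argument.

\begin{lemma}\label{Luv}
Given $\rho$ and $\e_0>0$, for $\ell$ large and $e^{r\tau}\le2$ one has $\|\VV^{(0)}\|_\rho\le\e_0$. On a large torus with periods at least $b$, the corresponding potential differs from $\Pi\VV^{(0)}$ by at most $Ce^{-cb}$.
\end{lemma}

\begin{proof}
Insert \eqref{poly} at each time. Call \emph{cell} a pair formed by a block and a time. Link two polymers if they are at consecutive times and share a block. The integral over $\psi'$ with propagator $g^{[0]}$ factorizes over the linked families $\{X_i\}$.

Each generator occurs in at most one factor $K(X_i)(\psi+\psi')$. Fix the monomial in $\psi$ of every factor. The integral is then a signed sum of products of coefficients, over the subsets of the sites shared by each linked pair. Each summation index appears in exactly two factors. By repeated use of the Schwarz inequality, the sum is bounded by the product of the $\ell^2$ norms in these indices. We now square and sum over the monomials in $\psi$. The integral has $\|\cdot\|_{2,A}$ norm at most $\prod_i\|K(X_i)\|_{2,2(A+1)}$, where the factor $2$ accounts for $e^{r\tau}$.

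At most $2^{|Y|}$ families have a given set of cells $Y$ as their union. By \eqref{norms} and Lemma \ref{Lreal}, we obtain a gas of connected sets $Y$, with a nearest neighbor hard core and activities of $\|\cdot\|_{1,A}$ norm at most $(C\e)^{|Y|}$. The activities commute and the norm is submultiplicative. So the Mayer series is dominated by the scalar one, which converges for small $\e$ \cite{KP}: the clusters containing a given cell, weighted by the exponential of their total size, sum to $O(\e)$. With $A=\rho^2$ this is the required bound.

On the torus the logarithm is translation invariant, because it does not depend on the blocks. We may thus evaluate its kernels far from the exceptional block, where only clusters of size at least $cb$ distinguish the torus from the plane. This proves the last claim, and also the translation and reflection invariance of $\VV^{(0)}$.
\end{proof}

\begin{lemma}\label{Lfirst}
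For every sufficiently large $\rho$ one can fix $\ell$ so that, for all small $r$, the potentials $\VV^{(j)}$, $j\le J$, have no quadratic term and
\begin{equation}\label{first}
\|\VV^{(j)}\|_\rho\le C\e_02^{-j},\qquad\|\VV^{(j)>}\|_\rho\le C(j+1)4^{-j}.
\end{equation}
\end{lemma}

\begin{proof}
Call a monomial in the fields \emph{causal} if two of its $\psi^-$ are strictly earlier than all its $\psi^+$. The non constant monomials of $F(\psi^+_{t+1},e^{r\tau}\psi^-_t)$ are causal, and so are products of causal monomials. A retarded propagator cannot contract those two fields. Hence every potential in this proof is a sum of causal monomials, and has at least four legs.

Let $\cS_M$ be the change of units from scale $j$ to scale $j+n$, where $M=2^n\ge2$. For a term $\VV_m$ with $m\ge4$ legs we claim that
\begin{equation}\label{pauli}
\|\cS_M\VV_m\|_\rho\le CM^{1-m/2}\|\VV_m\|_\rho .
\end{equation}
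The area gives $M^3$ and the fields give $M^{-m/2}$, so we need a further $M^{-2}$. If $\diam>M$ it comes from the weight. Otherwise we use that a difference leg gains $M^{-1}$. If no $\psi^+$ leg is a difference, write $\psi^+_\xx\psi^+_\yy=\psi^+_\xx(\psi^+_\yy-\psi^+_\xx)$, which gains $d(\xx,\yy)/M\le(1+\diam)/M$. Do the same for $\psi^-$. The old weight absorbs $(1+\diam)^2$, and the new weight is bounded. This proves \eqref{pauli}.

In the units of scale $j$, the propagator $g_j=g^{[j+1]}-g^{[j]}$ has spatial Fourier transform $(\chi(t)-\chi(4t))e^{-te_j(k)}$, for $1/4\le t\le2$. Here
\[
e_j(k)=4^j\tau\,e(2^{-j}k/\ell)\ge ck^2-C .
\]
Summation by parts in $t$ shows that $|g_j|_*$ and $\kappa(g_j)$ are bounded by absolute constants. The same holds for $\kappa(g^{[j]}-g^{[i]})$ in the units of scale $i$, as its square is at most $C\sum_n2^{-n}$.

By Lemma \ref{Lint}, $\VV^{(i+1)}=\cS_2(\mathbb E_{g_i}\VV^{(i)}+\mathcal N_i)$ with $\|\mathcal N_i\|_{0.9\rho}\le C\|\VV^{(i)}\|_\rho^2$. Iterating,
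\[
\VV^{(j)}=\cS_{2^j}\mathbb E_{g^{[j]}-g^{[0]}}\VV^{(0)}+\sum_{i<j}\cS_{2^{j-i}}\mathbb E_{g^{[j]}-g^{[i+1]}}\mathcal N_i .
\]
The expectations are bounded at radius $0.8\rho$. Since $2^{-1/2}<0.8$, \eqref{pauli} yields
\[
\|\VV^{(j)}\|_\rho\le C2^{-j}\e_0+C\sum_{i<j}2^{-(j-i)}\|\VV^{(i)}\|_\rho^2 .
\]
The first bound in \eqref{first} follows by induction if $\e_0$ is small. For $\VV^{(j)>}$ the same inequality holds with $4$ in place of $2$, which gives the second bound.
\end{proof}

From now on $\ell$ is large and fixed, and constants may depend on it. In particular $2^{-J}$ is of order $\sqrt r$.

\subsection{The quartic term and the scattering length}

In the units of scale $J$ let $p=2^J\ell p_0$ and $\vv_0=e_J'(p)$. Evaluate the quartic part of $\VV^{(J)}$ on the fields $\psi^\pm_\xx=\sum_{\omega=\pm}e^{\pm i\omega px}\theta^\pm_\omega$. Call $\bar u$ the coefficient of $\theta^+_+\theta^-_+\theta^+_-\theta^-_-$ per unit area.

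\begin{lemma}\label{Lscatt}
The scattering length is finite and bounded on $I$, and $\bar u/\vv_0=-4\sa p_0+O(r)$.
\end{lemma}

\begin{proof}
We use lattice units, as $\bar u/\vv_0$ is invariant under our rescalings. A connected graph with retarded lines and vertices from $\log F$ decomposes into paths, increasing in time, which join its external legs. With four external legs there are two paths, and both visit every vertex. So the quartic part is a sum of ladders.

At zero total momentum two free particles have the Hamiltonian $h$ given by the left side of \eqref{scatt}, acting on $\ell^2(\{1,2,\dots\})$. Put
\[
U=e^{-\tau(h-2\lambda v)}-e^{-\tau h},\qquad
G_r=\sum_{t\ge0}\chi(4^{1-J}t)^2e^{2r\tau t}e^{-t\tau h},\qquad G_0=\sum_{t\ge0}e^{-t\tau h}.
\]
With $s(x)=\sin p_0x$ and $U_r=e^{2r\tau}U$, the sum of the ladders gives
\begin{equation}\label{ladder}
\frac{\bar u}{\vv_0}=\frac4{\tau\sin p_0}\sum_{n\ge0}\bigl(s,U_r(G_rU_r)^ns\bigr).
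\end{equation}

Let $\Theta$ be the multiplication by $e^{-x/\ell}$. The quartic part of $F$ is $\sum_XK_4(X)$, where $K_4$ is the quartic part of $K$. Therefore $(f,Uf')=\ell^{-1}\sum_n(f,K_4(X_n)f')$, where $X_n$ is an arc of $n$ blocks and $f,f'$ are seen as functions of two points of $X_n$. As such, $f$ has squared norm at most $n\ell e^{2n}\|\Theta f\|^2$. By Lemma \ref{Lreal},
\[
\|\Theta^{-1}U\Theta^{-1}\|\le\sum_nn(e^2\e)^n\le\tfrac18 .
\]
From $G_0\le1+(\tau h)^{-1}$ and $h^{-1}(x,x)=x$ we get $\|\Theta G_0\Theta\|\le2$. The sine transform gives $e^{-th}(x,y)\le Cxy\,t^{-3/2}$, so that
\[
\|\Theta(G_r-G_0)\Theta\|\le C\sum_{t\ge1}\min\{1,rt\}\,t^{-3/2}\le C\sqrt r .
\]
Also $\|\Theta(s/p_0-\varphi_0)\|\le Cr$, where $\varphi_0(x)=x$. Hence \eqref{ladder} equals
\[
\frac{4p_0}\tau\bigl(\varphi_0,U(1-G_0U)^{-1}\varphi_0\bigr)+O(r).
\]

Since $v$ decays exponentially, every solution $\varphi$ of \eqref{scatt} is asymptotically affine, say with slope $c$. It satisfies $U\varphi=(1-e^{-\tau h})(\varphi-c\varphi_0)$. The function $\varphi-c\varphi_0$ is bounded and the walk is recurrent, so $G_0U\varphi=\varphi-c\varphi_0$. If $c=0$ this forces $\varphi=0$. We may thus take $c=1$, and then $\varphi=(1-G_0U)^{-1}\varphi_0$. Finally $h\varphi$ decays exponentially and $e^{-th}\varphi_0=\varphi_0$, so
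\[
(\varphi_0,U\varphi)=\int_0^\tau(\varphi_0,e^{-th}h\varphi)\,dt=\tau\lim_{n\to\infty}\bigl[(n+1)\varphi(n)-n\varphi(n+1)\bigr]=-\tau\sa .\qedhere
\]
\end{proof}

\section{Renormalization Group integration: the linear regime}

\subsection{Quasi-particle fields}

In the units of scale $J$ the full propagator is $1/D$, where
\[
D(\kk)=4^J\bigl(1-e^{-4^{-J}(e_J(k)-ik_0)}\bigr)=-ik_0+\frac\tau{2\ell^2}(k^2-p^2)+O(r).
\]
The second expression holds, with derivatives, on bounded sets. For small $r$ we have $5\le p\le12$ and $5\le\vv_0\le23$. Put $\pp=(0,p)$, $|\kk|_\vv=(k_0^2+\vv^2k^2)^{1/2}$ and $\chi_\vv(\kk)=\chi(|\kk|_\vv)$, and define $g_J$ by
\begin{equation}\label{split}
\frac1{D(\kk)}=\hat g^{[J]}(\kk)+\hat g_J(\kk)+\sum_{\omega=\pm}\frac{\chi_{\vv_0}(\kk-\omega\pp)}{D(\kk)} .
\end{equation}
Then $\hat g_J$ is uniformly smooth on bounded sets. For large $\kk$ it equals
\[
D(\kk)^{-1}\sum_{t\in4^{-J}\mathbb N}\bigl[\chi(4t-4^{1-J})-\chi(4t)\bigr]e^{-t(e_J(k)-ik_0)},
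\]
which decays rapidly with all its derivatives. So $|g_J|_*$ is bounded by an absolute constant, and we integrate $g_J$ by Lemma \ref{Lint}. The remaining field is
\begin{equation}\label{quasi}
\psi^\pm_\xx=\sum_\omega e^{\pm i\omega px}\psi^\pm_{\omega,\xx},
\end{equation}
where the $\psi_\omega$ are independent fields on $\mathbb R^2$ with propagators $\chi_{\vv_0}(\kk)/D(\kk+\omega\pp)$. An old leg is an integral of new legs, with total mass bounded by an absolute constant. We compensate this by using Lemma \ref{Lfirst} with a large multiple of the radius $\rho$ needed below.

A monomial $\prod_i\psi^{\sigma_i}_{\omega_i}$ is \emph{neutral} if $\sum_i\sigma_i\omega_i=0$. The non neutral terms with two or four legs vanish on our fields by momentum conservation. Indeed their oscillating factors carry a momentum of size $2p$ or $4p$, each leg carries $|k|\le2/\vv_0$, and the Brillouin zone is large. This remains true at the later steps, where the supports shrink. We delete these terms, and call $\PP$ this operation.

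The localization $\LL$ replaces the neutral quadratic kernel, in momentum space, by its first order Taylor polynomial at $0$. It replaces the neutral quartic kernel by its value at $0$, and annihilates the other terms. We write
\[
\VV=-Q+uO+\WW,\qquad\LL\WW=0,\qquad O=\int d\xx\,\psi^+_{+,\xx}\psi^-_{+,\xx}\psi^+_{-,\xx}\psi^-_{-,\xx},
\]
where $Q$ is quadratic. The original kernels are real and reflection invariant. Hence the quadratic kernels and the propagators satisfy
\[
f_\omega(k_0,k)=f_{-\omega}(k_0,-k)=\overline{f_\omega(-k_0,k)},
\]
and $Q$ has kernel $Q_\omega(\kk)=\nu-izk_0+\omega yk$ with $\nu,z,y$ real. All the following steps preserve these symmetries. By Lemmas \ref{Lint}, \ref{Lfirst} and \ref{Lscatt}, the potential $\VV_0$ obtained so far satisfies
\begin{equation}\label{init}
\|\VV_0\|_{2\rho}\le C\sqrt r,\qquad\|\VV_0^>\|_\rho\le Cr|\log r|,\qquad u_0/\vv_0=-4\sa p_0+O(r|\log r|).
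\end{equation}

\subsection{The iterative step}

A \emph{state} consists of a potential $\VV=\PP\VV$ and of propagators $\chi_\vv/D_\omega$, where
\[
D_\omega(\kk)=-ik_0+\omega\vv k+E_\omega(\kk),\qquad\tfrac12\le\vv\le30 .
\]
We require $E_\omega(\kk)=O(|\kk|^2)$ and, on the set $|\kk|_\vv\le3$, both $|E_\omega|\le\frac12|\kk|_\vv$ and $\|E\|\le3$. Here $\|E\|$ is the supremum of the derivatives of orders $2$ to $9$. The initial state has these properties. We put
\[
Y=(Q,\WW),\qquad\|Y\|=\|\WW\|_\rho+\gamma^{-2}(|\nu|+|z|+|y|),
\]
where $\gamma$ is a large scaling parameter. We choose first $\rho$, then $\gamma$, and then assume $\e:=|u|+\|Y\|$ small. Constants called $C_0$ do not depend on $\gamma$.

We move all of $Q$ into the Gaussian integration, whose propagator becomes $\chi_\vv/(D_\omega+\chi_\vv Q_\omega)$. The Fermi point is allowed to move, so no counterterm is needed. Let $\bs=(0,s)$ be the zero of $D_++Q_+$ near the origin, and set
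\[
\zeta=i\partial_{k_0}(D_++Q_+)(\bs),\qquad D'_\omega(\kk)=\frac\gamma\zeta\,(D_\omega+Q_\omega)(\omega\bs+\kk/\gamma).
\]
The numbers $s$, $\zeta$ and the velocity $\vv'$ of $D'$ are real, and
\begin{equation}\label{par}
|s|\le C|\nu|,\qquad\zeta=1+z+O(s),\qquad\zeta\vv'=\vv+y+O(s),\qquad\|E'\|\le2\gamma^{-1}\|E\| .
\end{equation}
The single scale propagator is
\[
\hat g_\omega(\kk)=\frac{\chi_\vv(\kk)}{D_\omega(\kk)+\chi_\vv(\kk)Q_\omega(\kk)}-\frac{\chi_{\vv'}(\gamma(\kk-\omega\bs))}{D_\omega(\kk)+Q_\omega(\kk)} .
\]
It is supported in $(2\gamma)^{-1}\le|\kk|_\vv\le2$ and bounded by $C_0/|\kk|$. Thus $\kappa(g)\le C_0$, which fixes $\rho$, and $|g|_*\le C$. Let $\cS$ be the substitution
\[
\psi^\pm_{\omega,\xx}\to(\gamma\zeta)^{-1/2}e^{\pm i\omega sx}\psi^\pm_{\omega,\xx/\gamma}.
\]
The new state has propagators $\chi_{\vv'}/D'_\omega$ and potential
\begin{equation}\label{RG}
\VV'=\PP\cS\,\EE_g(uO+\WW).
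\end{equation}

\begin{lemma}\label{Lscale}
Let $|s|,|\zeta-1|\le1/10$. Then $\|\cS\VV\|_{2\rho}\le C_0\gamma\|\VV\|_{0.9\rho}$ and, for $q=3,4$,
\[
\|(1-\LL)\PP\cS\VV\|_{2\rho}\le C_0\gamma^{-1}\|\VV\|_{0.9\rho}.
\]
\end{lemma}

\begin{proof}
The phases and the factor $\zeta^{-1/2}$ are absorbed by lowering the radius to $\rho/2$. The dilation multiplies a term with $m$ legs and $n$ derivatives by $\gamma^{2-m/2-n}$, and the passage to radius $2\rho$ costs $4^m$. This proves the first bound, and the second one for $m\ge6$.

In a neutral term with $m=2$ or $4$, expand the legs by Taylor's formula until the remainder has at least two derivatives or one derivative, respectively. As base point take the first position plus a vector averaged over a cell of $\Lambda$. The Taylor terms are then integrals over $\mathbb R^2$ of local monomials. They sum to the local part, since $\LL$ annihilates the remainder. If $\diam\le\gamma$, the remainder has a factor $C_0\gamma^{-1}(1+\diam)^2$ and a bounded new weight. If $\diam>\gamma$, we bound the original term and its Taylor terms separately, by $C_0\gamma(1+\diam/\gamma)^q\le C_0\gamma^{1-q}(1+\diam)^q$.
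\end{proof}

We call a state \emph{relativistic} if $E=0$ and $\VV$ is neutral and invariant under all translations, under the reflection, and under
\[
\psi^\pm_{\omega,(x_0,x)}\to e^{i\omega\pi/4}\psi^\pm_{\omega,(-x/\vv,\,\vv x_0)} .
\]
The last symmetry forces $Q_\omega=zD_\omega$. Hence $s=0$, $\vv'=\vv$, and the new state is again relativistic. For these states we use $q=4$, and we allow complex coefficients.

\begin{lemma}\label{Lstep}
For $\gamma$ large and $\e$ small, $\|\VV'\|_{2\rho}\le C\e$ and
\begin{equation}\label{six}
|u'-u|\le C(\|\VV^>\|_\rho+\e^2),\qquad\|\VV'^>\|_\rho\le\tfrac12\|\VV^>\|_\rho+C\e^2 .
\end{equation}
Consider also a relativistic state $(\tilde\vv,u,\tilde Y)$ with the same $u$, and let $\e$ bound the size of both states. With $\delta=\|E\|+|\vv-\tilde\vv|$,
\begin{equation}\label{lip}
\|Y'-\tilde Y'\|\le\tfrac14\|Y-\tilde Y\|+C\e\delta,\qquad|u'-\tilde u'|\le C\|Y-\tilde Y\|+C\e\delta .
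\end{equation}
Here $q=3$; if both states are relativistic one may take $q=4$.
\end{lemma}

\begin{proof}
Up to $O(\e^2)$ we may replace $\EE_g$ by $\mathbb E_g$ in \eqref{RG}. In $\mathbb E_g$, only $\VV^>$ changes the terms with four or more legs. The parameters $s$ and $\zeta$ change the local quartic coefficient by $O(\e^2)$. With Lemma \ref{Lscale}, this gives the first claims.

For \eqref{lip}, note that by \eqref{par}
\[
|s|+|\zeta-\tilde\zeta|+|g-\tilde g|_*\le C(\|Y-\tilde Y\|+\delta).
\]
Starting from the relativistic state, change in turn $\cS$, $g$ and $\WW$. On a neutral monomial with $m$ legs, the phase in $\cS$ differs from $1$ by at most $m|s|\diam$, which is controlled by the norm with $q=4$. So the first change costs $C\e(\|Y-\tilde Y\|+\delta)$. The second has the same bound, by \eqref{int}. In the third, the non linear terms cost $C\e\|Y-\tilde Y\|$ by the Cauchy estimate. There remains $\PP\cS\,\mathbb E_g(\WW-\tilde\WW)$. By Lemma \ref{Lscale}, it contributes at most $C_0(\gamma^{-1}+\gamma^{-2}\gamma)\|Y-\tilde Y\|$ to $Y'-\tilde Y'$, and at most $C\|Y-\tilde Y\|$ to $u'-\tilde u'$.
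\end{proof}

\subsection{The flow of the running couplings}

For a relativistic state with $Y=0$ the propagator $g$ is odd, so $\mathbb E_gO=O$ and $Y'=O(u^2)$. By \eqref{lip}, at fixed small $u$ the map $Y\mapsto Y'$ has a relativistic fixed point $Y^*(u,\vv)=O(u^2)$, analytic in $u$. For $|u|\le\e$ it is Lipschitz in $(u,\vv)$ with constant $C\e$. Let $\zeta^*(u,\vv)$ and $B(u,\vv)=u'-u$ be computed at this point. Rescaling $x$ by $\vv$ conjugates the iterations which, starting from $Y=0$, converge to the fixed points. Hence
\[
B(u,\vv)=\vv B(u/\vv,1),\qquad\zeta^*(u,\vv)=\zeta^*(u/\vv,1).
\]
Along any trajectory put $d_j=\|Y_j-Y^*(u_j,\vv_j)\|$ and $\e_j=|u_j|+d_j$. As long as $\e_j$ is small, \eqref{par} and \eqref{lip} give
\begin{align}
|s_j|+|\vv_{j+1}-\vv_j|+|\zeta_j-\zeta^*(u_j,\vv_j)|&\le Cd_j,\nonumber\\
|u_{j+1}-u_j-B(u_j,\vv_j)|&\le Cd_j+C\e_j\|E_j\|,\label{flow}\\
d_{j+1}&\le\tfrac13d_j+C\e_j\bigl(\|E_j\|+|B(u_j,\vv_j)|\bigr).\nonumber
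\end{align}
In the last line we used the first two and the Lipschitz bound on $Y^*$.

The \emph{reference model} has propagators $\chi(|\kk|)/(-ik_0+\omega k)$ and potential $-\lambda_0O$. For it, our iteration is the infinite volume multiscale integration of \cite[\S2.1]{BM2}, and $\lambda_{-j}=-u_j/\zeta_j^2$ is the running coupling constant of that paper. The following result is proved there by Ward identities; see \cite[\S1.5 and \S3]{BM2}.

\begin{theorem}[Benfatto--Mastropietro]\label{BM}
Given $\gamma$ and $\chi$, there are $\e_1>0$ and $C$ such that, for real $|\lambda_0|\le\e_1$, the running coupling constants of the reference model satisfy $|\lambda_h-\lambda_0|\le C\lambda_0^2$ for all $h\le0$.
\end{theorem}

\begin{lemma}\label{Lbeta}
One has $B\equiv0$ and $\log_\gamma\zeta^*(u,\vv)=u^2/(8\pi^2\vv^2)+O(u^3)$.
\end{lemma}

\begin{proof}
Take the reference trajectory with $u_0=u>0$ small. By Theorem \ref{BM}, \eqref{flow} and induction, $u_j=u+O(u^2)$ and $d_j=O(u^2)$ for all $j$. Suppose that $B(u,1)=cu^n+O(u^{n+1})$ with $c\ne0$. Then \eqref{flow} gives $\limsup d_j\le Cu^{n+1}$, so $u_{j+1}-u_j=cu^n(1+O(u))$ for all large $j$. This contradicts the boundedness of $u_j$. By analyticity $B\equiv0$.

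It follows that $d_j\le Cu^23^{-j}$ on this trajectory, that $u_j$ converges, and that $Z_n=\prod_{j<n}\zeta_j$ satisfies
\begin{equation}\label{Zref}
\log Z_n=n\log\zeta^*(u_\infty,1)+O(u^2)
\end{equation}
uniformly in $n$. Now compute $Z_n$ to second order in $u$. Tadpoles vanish, so the quadratic kernel is $u^2g_+(\xx)g_-(\xx)^2$, where $\hat g_\omega=(\chi(|\kk|)-\chi(\gamma^{n-1}|\kk|))/(-ik_0+\omega k)$. The function $g_\omega$ is bounded, decays rapidly for $|\xx|>\gamma^n$, and for $1\le|\xx|\le\gamma^n$ equals
\[
\frac{1+O(|\xx|^{-1}+\gamma^{-n}|\xx|)}{2\pi(x_0+i\omega x)} .
\]
Therefore
\[
Z_n-1=u^2\int d\xx\,x_0\,g_+g_-^2+O_n(u^3)=u^2\Bigl(\frac{n\log\gamma}{8\pi^2}+O(1)\Bigr)+O_n(u^3).
\]
Compare with \eqref{Zref}, divide by $nu^2$, and let first $u\to0$ and then $n\to\infty$.
\end{proof}

We return to the chain, for which $\|E_j\|\le3\cdot4^{-j}$. Since $B=0$, \eqref{flow} shows that for a suitable $C_1$ the quantity $|u_j|+C_1d_j$ grows at step $j$ by at most a factor $1+C4^{-j}$. By \eqref{init}, the iteration can thus be continued forever, with
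\begin{equation}\label{conv}
\|\VV_j\|_{2\rho}\le C\sqrt r,\qquad
d_j+|s_j|+|u_j-u_\infty|+|\vv_j-\vv_\infty|+|\zeta_j-\gamma^{2\eta}|\le C\sqrt r\,2^{-j}.
\end{equation}
Here $\eta$ is defined by $\gamma^{2\eta}=\zeta^*(u_\infty,\vv_\infty)$. Use \eqref{six} and \eqref{init} for $j\le|\log_2r|$, and \eqref{conv} afterwards. We find $u_\infty-u_0=O(r|\log r|)$, so that
\[
u_\infty/\vv_\infty=-4\sa\sqrt{2r}+O(r|\log r|).
\]
By Lemma \ref{Lbeta}, $\eta$ satisfies \eqref{eta}. Finally put $p_\infty=p+\sum_j\gamma^{-j}s_j$ and $p_F=p_\infty/(2^J\ell)$. Define $\alpha$ by requiring that $\tilde\DD=4^J\tau\DD$, in the units of scale $J$, has slope $\vv_\infty$ at $p_\infty$. By \eqref{conv}, $p_F$ and $\alpha$ satisfy \eqref{eta} too.

\section{The 2-point Schwinger function}

\subsection{Finite volume}

Let $L\ge\beta$ and let $\beta\in\tau\mathbb N$ be large, depending on $r$. On the torus we repeat all the steps, using the periodizations of the propagators and of the terms $Q_j$ found in the plane. The fields $\psi_\omega$ have the twisted boundary conditions imposed by \eqref{quasi}. Each step is an exact identity for the measure \eqref{meas}.

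At step $j$ of the linear regime the smaller period is $b_j=\beta\tau^{-1}4^{-J}\gamma^{-j}$. The Riemann sums of $1/|\kk|$ over $|\kk|_\vv\le2$ are bounded by $C_0$, since $|k_0|\ge\pi/b_j$ and the spatial period is at least $b_j$. So Lemma \ref{Lint} applies while $b_j\ge1$. When $b_j<1$ the remaining propagator is zero, and the integration is complete.

Let $\Delta_j$ be the $\|\cdot\|_{2\rho}$ distance between the torus potential and $\Pi\VV_j$. Lemmas \ref{Luv} and \ref{Lint}, applied to the finitely many steps of the quadratic regime, give $\Delta_0\le C_r\beta^{-3}$. Lemmas \ref{Lint} and \ref{Lscale} give $\Delta_{j+1}\le\gamma^2\Delta_j+C\sqrt r\,b_j^{-3}$. Hence
\begin{equation}\label{torus}
\Delta_j\le C\sqrt r\,b_j^{-3}+C_r\beta^{-1}.
\end{equation}
In particular all these torus potentials are $O(\sqrt r)$.

\subsection{Discrete times}

In the units of scale $J$, call $\kk$ \emph{near} if $|\kk-\omega\pp|_{\vv_0}<1$ for some $\omega$, and \emph{far} if $|\kk-\omega\pp|_{\vv_0}>1/2$ for both values of $\omega$.

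\begin{lemma}\label{Ltwo}
In the original units, for $|k_0|\le\pi/\tau$,
\[
\hat S^\tau=\frac{\min\{1,|\DD|/r\}^{2\eta}}\DD\,(1+O(\sqrt r))\quad(\kk\text{ near}),\qquad
\hat S^\tau=\tau\hat G+O(\sqrt r\,|\hat S_0|)\quad(\kk\text{ far}).
\]
Moreover there is a function $s^\tau$, continuous for $0<|k_0|\le\pi/\tau$, such that $\hat S^\tau-s^\tau\to0$ as $\beta\to\infty$. The convergence is uniform in $\tau$, in $L\ge\beta$ and in $\kk$, for $k_0$ bounded away from $0$.
\end{lemma}

\begin{proof}
The 2-point function of a measure $P_g\,e^\VV$ is $\hat g+\hat g^2\Sigma$, where $\Sigma$ is the quadratic kernel of $\EE_g\VV$. Its value at $\kk$ does not change if a quadratic term is moved into the Gaussian integration, or if a part of $g$ vanishing at $\kk$ is integrated out.

For near $\kk$ put $\kk^{(0)}=\kk-\omega\pp$ and $\kk^{(j+1)}=\gamma(\kk^{(j)}-\omega\bs_j)$. Choose $n$ so that $|\kk^{(j)}|_{\vv_j}<1$ for $j\le n$ and $|\kk^{(n+1)}|_{\vv_{n+1}}>1/2$. The sum $\hat g^{[J]}+\hat g_J$ in \eqref{split} vanishes at $\kk$, and so do the single scale propagators of the steps $j<n$. In the units of scale $J$ we thus have
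\begin{equation}\label{two}
\hat S^\tau=\frac{\gamma^n}{Z_n}\Bigl(\frac1{D_{n,\omega}}+\frac\Sigma{D_{n,\omega}^2}\Bigr)(\kk^{(n)})\quad\text{(near)},\qquad
\hat S^\tau=\frac1D+\frac\Sigma{D^2}\quad\text{(far)}.
\end{equation}
Here $\Sigma$ is obtained by integrating all the remaining fields, starting from the torus version of $\VV=\VV_n$ in the first case and of $\VV=\VV^{(J)}$ in the second.

\emph{The bound on $\Sigma$.} Write $\VV(\psi+\phi)=\VV(\psi)+\BB(\psi,\phi)$, and keep only the terms with at most two $\phi$ legs. The norm of $\BB$ is bounded by that of $\VV$ at twice the radius, so it is $O(\sqrt r)$. We carry $\BB$ along the remaining steps. By Lemma \ref{Lint}, each integration at most doubles its norm. At each rescaling by $\gamma$ we keep the labels of the $\phi$ legs, rescale their positions, and multiply each of them by $\gamma^{-3/4}$. A term with $m$ legs $\psi$ and $m'$ legs $\phi$ then gets the factor $\gamma^{2-m/2-3m'/4}$. There are three cases.
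\begin{itemize}
\item If $m+m'\ge4$ the factor is at most $\gamma^{-1/4}$, and these terms contract for large $\gamma$.
\item The terms $\phi\psi$ can be dropped after two steps. By then $\kk$ is outside the support of the remaining propagator, so they do not contribute to $\Sigma(\kk)$.
\item The terms $\phi\phi$ are removed as they appear. The one removed after $i$ rescalings enters $\Sigma$ with the factor $\gamma^{-2i+3i/2}$.
\end{itemize}
So $\BB$ stays $O(\sqrt r)$, and $\Sigma$ is a sum of kernels of norm at most $C\sqrt r\,\gamma^{-i/2}$, evaluated on plane waves. In the near case a leg is bounded on the plane wave. In the far case it is at most $C(1+|k_0|^{1/2}+|k|)$. Therefore
\[
|\Sigma|\le C\sqrt r\quad\text{(near)},\qquad|\Sigma|\le C\sqrt r\,(1+|k_0|+k^2)\quad\text{(far)}.
\]
By \eqref{fs} and \eqref{torus}, each kernel in the sum approaches the periodization of the corresponding kernel in the plane, whose Fourier transform is continuous. The conditions defining the two cases and $n$ are open, and $n$ is bounded when $k_0$ stays away from $0$. This proves the statement on $s^\tau$.

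\emph{The leading term.} For far momenta, both $|D|$ and $|e_J(k)-ik_0|$ are comparable to $1+|k_0|+k^2$, and the claim follows. For near momenta, \eqref{conv} gives
\[
\kk^{(n)}=\gamma^n(k_0,k-\omega p_\infty)+O(\sqrt r),\qquad Z_n=\gamma^{2\eta n}(1+O(\sqrt r)).
\]
Consider $D_{n,\omega}$ and $\gamma^n\tilde\DD$ as functions of $\kk^{(n)}$. Their values and gradients at the origin differ by $O(\sqrt r)$. Their Hessians are $\gamma^{-n}Z_n^{-1}\nabla^2D$ and $\gamma^{-n}(\nabla^2D+O(\sqrt r))$, which also differ by $O(\sqrt r)$. Since $|D_{n,\omega}(\kk^{(n)})|$ is bounded above and below, we get $D_{n,\omega}=\gamma^n\tilde\DD\,(1+O(\sqrt r))$, and $|\DD|/r$ is comparable to $\gamma^{-n}$. Insert this in \eqref{two} and use $\eta=O(r)$.
\end{proof}

\subsection{Continuous times and proof of Theorem \ref{main}}

\emph{The density.} The entropy is at most $L\log2$, so $\langle H\rangle\le\inf{\rm spec}\,H+\beta^{-1}L\log2$, and the infimum is not positive. Filling the lowest levels gives $H_0\ge cN^3/L^2-C$. With \eqref{stab} and Jensen's inequality we get $c\delta\bar n^3\le r\bar n+C/\beta$. Hence
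\begin{equation}\label{dens}
\limsup\bar n\le C\max\{r,0\}^{1/2},\qquad\lambda\in I .
\end{equation}
If $\lambda\notin\II$, some state with finite support has negative energy at $r=0$. Placing copies of it at a large fixed spacing, we obtain $\inf{\rm spec}\,H\le-cL$ for small $|r|$. Since $H\ge-CN$, the last assertion of the theorem follows.

\emph{The spectral measure.} The map $A\mapsto[A,H]$ is self-adjoint for the scalar product $\langle\{A,A'^*\}\rangle$. Let $\sigma$ be its spectral measure at $L^{-1/2}\sum_xe^{ikx}a^-_x$. It is a probability measure, and expanding in eigenvectors of $H$ gives
\begin{equation}\label{spec}
\hat S_{L,\beta}(\kk)=\int\frac{\sigma(dE)}{E-ik_0},\qquad
\hat S^\tau(\kk)=\int\frac{\tau\,\sigma(dE)}{1-e^{-\tau(E-ik_0)}} .
\end{equation}
We claim that
\begin{equation}\label{mom}
\Bigl|\int(E-e(k))\,\sigma(dE)\Bigr|+\int(E-e(k))^2\,\sigma(dE)\le C\bar n .
\end{equation}
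Indeed $[a^-_x,V]$ is a sum of terms $n_ya^-_x$, $y\ne x$, with summable coefficients. The two moments are therefore sums of expectations of $\{n_ya^-_x,a^+_{x'}\}$ and of $\{n_ya^-_x,a^+_{x'}n_{y'}\}$. These vanish unless the supports overlap, and each is at most $2\bar n$ by the Schwarz inequality.

For $r\le0$, \eqref{dens} and \eqref{mom} show that $\sigma\to\delta_{e(k)}$. This proves item 2.

\emph{The metallic phase.} Let $r>0$ and $\beta\in\tau\mathbb N$ large. The function $f(w)=\tau/(1-e^{-\tau w})-1/w$ is bounded, with its first two derivatives, for $|{\rm Im}\,w|\le\pi/\tau$. By \eqref{dens}--\eqref{mom} and Taylor's formula,
\[
\hat S_{L,\beta}(\kk)=\hat S^\tau(\kk)-f(e(k)-ik_0)+O(\sqrt r),\qquad|k_0|\le\pi/\tau .
\]
For near momenta $|\hat S^\tau|\ge c/r$, so Lemma \ref{Ltwo} gives \eqref{LL} for $\hat S_{L,\beta}$. For far momenta $\tau\hat G-f=\hat S_0$ and $|\hat S_0|\ge c$, so $\hat S_{L,\beta}=\hat S_0(1+O(\sqrt r))$. The same holds for $|k_0|>\pi/\tau$, by Taylor's formula in the first integral of \eqref{spec}. In these last two regions $\hat S_0\DD=1+O(\sqrt r)$ and $|\DD|\ge cr$, so \eqref{LL} holds again.

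\emph{Existence of the limit.} Let the spatial momenta tend to $k$. By \eqref{mom} the measures $\sigma$ are tight. Along $\beta\in\tau\mathbb N$, the second transform in \eqref{spec} of any limit point equals $s^\tau(\cdot,k)$. This determines the limit point, by Stieltjes inversion in the variable $e^{-\tau E}$. The limit $\sigma_\infty$ is the same for all rational $\tau$, since any two of them have common multiples.

Consider now an arbitrary sequence $\beta_i\to\infty$, $L_i\ge\beta_i$. By continuity in $\beta$ at fixed $L$ we may suppose the $\beta_i$ rational. Choose rational $\tau_i\to\ell^2$ in $[\ell^2,2\ell^2]$ with $\beta_i\in\tau_i\mathbb N$. The convergence in Lemma \ref{Ltwo} is uniform in $\tau$, and $s^{\tau_i}$ is the transform of $\sigma_\infty$. So every limit point has the same transform as $\sigma_\infty$ at $\tau=\ell^2$, and coincides with it. By \eqref{spec}, $\hat S(\kk)$ exists for $k_0\ne0$, and it satisfies \eqref{LL}. This completes the proof of Theorem \ref{main}.\qed

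\end{document}
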